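\documentclass[prd,aps,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eq}{\begin{equation}}
\newcommand{\qe}{\end{equation}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Exact Spectra of Snyder-like Spaces and a Fuzzy Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We diagonalize the noncommutative Laplacian of Murray and Govaerts, whose spectrum was known only in the commutative limit, and extend it to every noncompact Snyder-like algebra in three dimensions. A complete set of eigenoperators is found in closed form. Below a threshold set by the noncommutativity scale, the Laplacian is exactly equivalent to the flat one, with a degeneracy described by an internal two-sphere. We then truncate the space to a finite matrix algebra and prove that its eigenvalues tend to the Dirichlet eigenvalues of a ball, with an explicit error bound that is uniform in the mode number. On the original space, one further term in the action lifts the degeneracy.
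\end{abstract}

\maketitle

\section{Introduction}
Noncommuting coordinates can limit spatial resolution without breaking rotational symmetry. This was Snyder's motivation \cite{Snyder}, and it underlies finite matrix geometries such as the fuzzy sphere \cite{Madore} and the fuzzy disc of Lizzi et al.\ \cite{Lizzi}. The metric of such a space is encoded in a Laplacian on its algebra, so one needs to know the spectrum of that operator.

In three dimensions most is known when the coordinates close on $su(2)$ and space is a stack of fuzzy spheres \cite{Hammou}. G\'alikov\'a and Pre\v{s}najder \cite{GP} solved the Coulomb problem there, and Chandra et al.\ \cite{Chandra} the free particle and the spherical well. Kov\'a\v{c}ik and Tekel \cite{KT} gave a related finite model, the fuzzy onion. Uno and Inagaki \cite{UI} recently extended it to $\mathbb{CP}^3$ and identified the continuum limit numerically, mode by mode. For Snyder's algebra the rotation generators are independent of the coordinates. One then usually works in momentum space \cite{LuStern}, where field theory requires either a nonassociative product or three extra dimensions \cite{GL}. See \cite{FP} for finite Snyder-like algebras that approximate a sphere.

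Murray and Govaerts \cite{MG} studied a two-parameter family of Snyder-like algebras. On the subfamily isomorphic to $e(3)$, which admits dilations, they constructed a Laplacian that annihilates the analogues of the solid harmonics and has the correct commutative limit. They left open its spectrum at finite noncommutativity and its truncation in the manner of the fuzzy disc. To our knowledge neither question has since been answered.

In this paper we answer both, for a larger class of spaces. Section \ref{alg} puts all the noncompact algebras of the family, including Snyder's $so(3,1)$, on one Hilbert space. In section \ref{lap} we show that each carries a Laplacian with the required zero modes, so that dilations are not needed, and we bound its distance from the continuum in operator norm. The complete spectrum and eigenoperators, equations (\ref{eigenop}) and (\ref{spectrum}), are derived in section \ref{spec}, together with plane waves whose eigenvalue is exactly $-k^2$.

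In section \ref{ball} we construct a finite fuzzy ball and prove the bound (\ref{main}) on all of its eigenvalues. The limiting multiplicities are larger than those of the ordinary ball, and we show how to correct them. Some formulae are collected in the appendix.

\section{The noncompact Snyder-like algebras}
\label{alg}
The family of \cite{MG} is\footnote{A sum over repeated vector indices is understood.}
\eq
[\hat J_i,\hat J_j]=i\epsilon_{ijk}\hat J_k~,\qquad
[\hat J_i,\hat X_j]=i\epsilon_{ijk}\hat X_k~,\qquad
[\hat X_i,\hat X_j]=i\epsilon_{ijk}(\alpha\hat J_k+\beta\hat X_k)~.
\label{algebra}
\qe
It is noncompact when $\alpha+\beta^2/4\le0$, and we then write
\eq
\alpha=-h^2~,\qquad h^2=\lambda^2+\frac{\beta^2}{4}~,\qquad \lambda\ge0~,\quad h>0~.
\qe
The length $h$ is the noncommutativity scale. Changing the sign of $\hat X_i$ if necessary, we take $\beta\ge0$. Snyder's algebra is the case $\beta=0$, while the Laplacian of \cite{MG} is defined for $\lambda=0$. Formulae containing $1/\lambda$ are to be read as limits when $\lambda=0$.

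Fix $\mu$ with $2\mu\in\mathbb Z$ and let $\mathcal F_\mu$ have the orthonormal basis $\ket{j,m}$, $j=|\mu|,|\mu|+1,\ldots$. This is the space of sections of a monopole bundle over the unit sphere. Multiplication by the point of the sphere is a vector operator $\hat n_i$, with
\eq
[\hat n_i,\hat n_j]=0~,\qquad \hat n^2=1~,\qquad \hat n\cdot\hat J=\mu~.
\qe
Its matrix elements are given in (\ref{n3}) and (\ref{npm}). Following Gell-Mann's prescription \cite{Hermann}, put $\hat K_i=\frac i2[\hat J^2,\hat n_i]$. It is shown in the appendix that
\eq
[\hat K_i,\hat n_j]=-i(\delta_{ij}-\hat n_i\hat n_j)~,\qquad
[\hat K_i,\hat K_j]=-i\epsilon_{ijk}\hat J_k~,\qquad
\hat K^2=\hat J^2-\mu^2+1~,
\label{Krel}
\qe
and the definition gives $\hat n\cdot\hat K+\hat K\cdot\hat n=\hat J\cdot\hat K=0$. Hence, for every real $r$,
\eq
\hat X_i=\hat Y_i+\frac\beta2\hat J_i~,\qquad \hat Y_i=r\hat n_i+\lambda\hat K_i
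\label{X}
\qe
satisfy (\ref{algebra}), with radius
\eq
\hat X^2=\Big(r+\frac{\beta\mu}{2}\Big)^2+h^2(\hat J^2-\mu^2)+\lambda^2~.
\label{radius}
\qe
These are the representations $(\mu,r)$ of \cite{MG}, with the free phases chosen to make $\hat X_i$ linear in $r$. The representations $(\mu,-r)$ and $(-\mu,r)$ are equivalent, so letting $r$ run over the whole line joins the sectors $\pm\mu$ of that paper.

The algebra $\hat{\mathcal A}$ generated by the coordinates contains $\hat J_i$, because $\alpha\neq0$. Its elements are operator valued polynomials in $r$. Square integrable fields are functions $\hat M(r)$, with values in the operators on $\mathcal F_\mu$, that have finite norm in the inner product
\eq
(\hat M,\hat M')=\pi h^2\int_{-\infty}^\infty\rd r\,\Tr \hat M(r)^\dagger\hat M'(r)~.
\label{inner}
\qe
We call this Hilbert space $\mathcal H$.

\section{The Laplacian}
\label{lap}
For $\lambda=0$, the Laplacian of \cite{MG} is
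\eq
\hat\Delta\hat M=\partial_r^2\hat M-\frac{4}{\beta^2r^2}\Big[\hat X_i-\frac\beta2\hat J_i,\Big[\hat X_i-\frac\beta2\hat J_i,\hat M\Big]\Big]
=\partial_r^2\hat M-\frac1{h^2}[\hat n_i,[\hat n_i,\hat M]]~.
\label{MGlap}
\qe
In the second form the coefficients no longer depend on $r$. For general $\lambda$ we keep the double commutator and deform the radial term,
\eq
\hat\Delta\hat M=-\omega(-i\partial_r)^2\hat M-\frac1{h^2}[\hat n_i,[\hat n_i,\hat M]]~,\qquad
\omega(p)=\frac2\lambda\sinh\frac{\lambda p}{2}~.
\label{laplacian}
\qe
On entire functions of $r$ the first term is $[2\hat M(r)-\hat M(r+i\lambda)-\hat M(r-i\lambda)]/\lambda^2$. Such imaginary shifts of a Lorentz group label also occur in the relativistic configuration space of Kadyshevsky et al.\ \cite{Kad}. We will see that the zero modes force this choice.

Let us compute the action of $\hat\Delta$ on exponentials. For a unit vector $\bm e$ and real $s,\phi$, define
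\eq
\hat U=\exp(is\,\bm e\cdot\hat Y+i\phi\,\bm e\cdot\hat J)~,\qquad
\chi=\lambda s~,\qquad \zeta=\bm e\cdot\hat n~,\qquad e^\sigma=\cosh\chi+\zeta\sinh\chi~.
\qe
The operators $\bm e\cdot\hat Y$ and $\bm e\cdot\hat J$ are commuting, symmetric differential operators of order at most one on the sphere. So $\hat U$ is unitary and preserves smooth sections. By (\ref{Krel}), the vector $\hat n'=\hat U\hat n\hat U^{-1}$ obeys $\partial_s\hat n'=\lambda(\bm e-(\bm e\cdot\hat n')\hat n')$. The solution is
\eq
\bm e\cdot\hat n'=e^{-\sigma}(\sinh\chi+\zeta\cosh\chi)~,\qquad
\hat n'_\perp=e^{-\sigma}R_\phi\,\hat n_\perp~,
\label{flow}
\qe
where $\perp$ denotes the part orthogonal to $\bm e$ and $R_\phi$ is a rotation about $\bm e$ through the angle $\phi$. The $s$ derivative of $\hat U(r)\hat U(0)^{-1}$ is that operator times $ir\,\bm e\cdot\hat n'$. Since $\partial_s\sigma=\lambda\,\bm e\cdot\hat n'$, this integrates to
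\eq
\hat U(r)=e^{irp}\,\hat U(0)~,\qquad p=\sigma/\lambda~,
\label{rdep}
\qe
with $p=s\zeta$ when $\lambda=0$.

The radial term of (\ref{laplacian}) therefore multiplies $\hat U$ from the left by $-\omega(p)^2$, while $[\hat n_i,[\hat n_i,\hat U]]=|\hat n-\hat n'|^2\hat U$. From (\ref{flow}) and $(e^\sigma-\cosh\chi)^2=\zeta^2\sinh^2\chi$ we find
\begin{align}
|\hat n-\hat n'|^2&=2e^{-\sigma}(1-\zeta^2)(\cosh\chi-\cos\phi)~,\label{chord}\\
\omega(p)^2&=\omega(s)^2-e^{-\sigma}(1-\zeta^2)\frac{\sinh^2\chi}{\lambda^2}~.\label{omegap}
\end{align}
The same function of $\hat n$ appears in both, so that
\eq
\hat\Delta\hat U=-\Big[\omega(s)^2+e^{-\sigma}(1-\zeta^2)B(s,\phi)\Big]\hat U~,\qquad
B(s,\phi)=\frac{2(\cosh\chi-\cos\phi)}{h^2}-\frac{\sinh^2\chi}{\lambda^2}~.
\label{master}
\qe

Consider first $\hat U=e^{i\bm k\cdot\hat X}$, for which $\bm k=k\bm e$, $s=k$ and $\phi=\beta k/2$. Then $B$ is even in $k$, and its quadratic term cancels because $h^2=\lambda^2+\beta^2/4$. Both $e^{-\sigma}$ and $k^2(1-\zeta^2)$ are analytic in $\bm k$ near the origin. The bracket in (\ref{master}) is thus $k^2$ times an analytic function of $\bm k$. Comparing Taylor coefficients, the polynomial $\hat\Delta(\bm k\cdot\hat X)^l$ is divisible by $k^2$ and vanishes for complex null vectors $\bm k$. These null powers span the traceless symmetric products of the coordinates, which are the solid polarization tensors $\hat R_{lm}(\hat X)$ of \cite{MG}. Hence, for all $\lambda$ and $\beta$,
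\eq
\hat\Delta\hat R_{lm}(\hat X)=0~.
\label{zero}
\qe
No other power series in $\partial_r$ can replace $\omega^2$ in (\ref{laplacian}) and preserve (\ref{zero}). The difference would have to annihilate $(\bm k\cdot\hat X)^l$ for null $\bm k$ and every $l$. This polynomial has degree exactly $l$ in $r$, so the coefficients of the difference vanish one after another.

Equation (\ref{master}) also controls the continuum limit. Positivity of (\ref{omegap}) gives $0\le e^{-\sigma}(1-\zeta^2)\le1$. For $hk\le1$, the Taylor series give $0\le\omega(k)^2-k^2\le h^2k^4/10$ and $|B|\le2h^2k^4/5$. Let $f(\bm x)=\int e^{i\bm k\cdot\bm x}\rd\rho(\bm k)$, with $\rho$ a finite complex measure supported in $k\le1/h$, and let $f(\hat X)=\int e^{i\bm k\cdot\hat X}\rd\rho(\bm k)$. Then, in operator norm and for all $r$ and $\mu$,
\eq
\big\|\hat\Delta f(\hat X)-(\nabla^2f)(\hat X)\big\|\le\frac{h^2}{2}\int k^4\,\rd|\rho|(\bm k)~.
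\qe
Unlike a limit at fixed $j$, this estimate covers states with $j$ of order $1/h$, which by (\ref{radius}) lie at finite distance from the origin.

\section{The spectrum}
\label{spec}
\subsection*{Polarization tensors}
We separate variables as in the helicity formalism of Jacob and Wick \cite{JW}. Let $\hat D(g)$ represent $g\in SU(2)$ on $\mathcal F_\mu$, let $\rd g$ be the normalized Haar measure, and let $D^j_{mm'}$ and $d^j_{mm'}$ be the Wigner functions \cite{VMK}. The generalized states defined by $\langle j,m\ket{g}=\sqrt{2j+1}\,D^j_{m\mu}(g)$ satisfy $\hat n\ket g=(g\bm e_3)\ket g$ and $\int\rd g\,\ket g\bra g=1$. To an operator $\hat M$ we associate the $\mathcal F_\mu$ valued function
\eq
\Phi(g)=\hat D(g)^{-1}\hat M\ket g~,\qquad \hat M=\int\rd g\,\hat D(g)\Phi(g)\bra g~.
\label{Phi}
\qe
This maps the Hilbert--Schmidt operators unitarily onto the square integrable functions with $\Phi(ge^{-it\sigma_3/2})=e^{it(\hat J_3-\mu)}\Phi(g)$, where $\sigma_i$ are the Pauli matrices. Rotating $\hat M$ by $g'$ replaces $\Phi(g)$ by $\Phi(g'^{-1}g)$. By the Peter--Weyl theorem, the $m$th component of a rank $l$ tensor therefore has the form
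\eq
\Phi(g)=\sqrt{2l+1}\sum_{\nu=-l}^l\overline{D^l_{m\nu}(g)}\sum_jf^\nu_j(r)\ket{j,\mu+\nu}~,\qquad
\Tr\hat M^\dagger\hat M=\sum_{\nu,j}|f_j^\nu|^2~,
\label{helicity}
\qe
where $j\ge\max(|\mu|,|\mu+\nu|)$ and the $f^\nu_j$ are otherwise unconstrained.

The operator $\hat n_i\hat M\hat n_i$ corresponds to $\hat D(g)^{-1}(\hat n\cdot g\bm e_3)\hat M\ket g=\hat n_3\Phi(g)$. Consequently
\eq
[\hat n_i,[\hat n_i,\hat M]]\quad\longleftrightarrow\quad(2-2\hat n_3)\Phi~.
\label{reduced}
\qe
This does not mix the helicities $\nu$ and does not depend on $l$. At fixed $\nu$, the operator $\hat n_3$ is multiplication by $\cos\gamma$ on $L^2([0,\pi],\sin\gamma\,\rd\gamma)$, written in the orthonormal basis $\sqrt{j+1/2}\,d^j_{\mu+\nu,\mu}(\gamma)$. A Fourier transform in $r$ completes the diagonalization, and the generalized eigenvectors are $f^\nu_j=e^{ipr}\sqrt{2j+1}\,d^j_{\mu+\nu,\mu}(\gamma)$.

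Inserting these in (\ref{Phi}) and integrating the product of three Wigner functions, we obtain the eigenoperators
\eq
\bra{j,m_1}\hat\Psi^{p\gamma\nu}_{lm}\ket{j',m_2}
=e^{ipr}\sqrt{\frac{(2l+1)(2j'+1)}{2j+1}}\;C^{j'\,l\,j}_{m_2\,m\,m_1}\,C^{j'\,l\,j}_{\mu\,\nu\,\mu+\nu}\;d^j_{\mu+\nu,\mu}(\gamma)~,
\label{eigenop}
\qe
where $C^{j'lj}_{m_2mm_1}=\langle j',m_2;l,m\ket{j,m_1}$. They satisfy
\eq
\hat\Delta\hat\Psi^{p\gamma\nu}_{lm}=-\left[\frac4{\lambda^2}\sinh^2\frac{\lambda p}2+\frac4{h^2}\sin^2\frac\gamma2\right]\hat\Psi^{p\gamma\nu}_{lm}~,\qquad
p\in\mathbb R~,\quad 0<\gamma<\pi~,\quad |\nu|\le l~.
\label{spectrum}
\qe
Each step was unitary up to a constant, so this set is complete. Thus $-\hat\Delta$ is equivalent to multiplication by the bracket in (\ref{spectrum}). It is self-adjoint on the corresponding maximal domain in $\mathcal H$, and its spectrum is $[0,\infty)$ and purely absolutely continuous.

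In particular, the eigenvalues of the Laplacian (\ref{MGlap}) of \cite{MG} are
\eq
-p^2-\frac{16}{\beta^2}\sin^2\frac\gamma2~.
\qe
If that operator is kept on the half line $r>0$, with a Dirichlet or Neumann condition at $r=0$, one only has to replace $e^{ipr}$ by $\sin pr$ or $\cos pr$, with $p>0$.

\subsection*{Plane waves}
Equation (\ref{master}) shows that $\hat U$ is itself an eigenoperator whenever $B=0$. Writing $k=\omega(s)$, we have $2\cosh\chi=2+\lambda^2k^2$ and $\sinh^2\chi=\lambda^2k^2(1+\lambda^2k^2/4)$, so that
\eq
B=\frac4{h^2}\left[\sin^2\frac\phi2-\frac{k^2}{16}(\beta^2+\lambda^2h^2k^2)\right]~.
\qe
The second term in the bracket increases from $0$ to $1$ as $k$ increases from $0$ to $2/h$. For $\bm k=k\bm e$ in this range we may therefore define
\eq
\hat E_{\bm k}=\exp(is\,\bm e\cdot\hat Y+i\phi\,\bm e\cdot\hat J)~,\qquad
s=\frac2\lambda\operatorname{arsinh}\frac{\lambda k}2~,\qquad
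\phi=2\arcsin\Big(\frac k4\sqrt{\beta^2+\lambda^2h^2k^2}\Big)~,
\qe
and these unitary operators obey
\eq
\hat\Delta\hat E_{\bm k}=-k^2\hat E_{\bm k}~.
\label{plane}
\qe
Labelling group elements by the sine of a half angle is familiar from the $su(2)$ space \cite{FM}. Here the translation or boost must be accompanied by a rotation about the same axis, through just the angle that cancels the dependence on $\hat n$.

The spherical waves $(4\pi i^l)^{-1}\int\rd\Omega_{\bm e}\,Y_{lm}(\bm e)\hat E_{k\bm e}$ are rank $l$ tensors with the same eigenvalue. As $h\to0$, $\hat E_{\bm k}$ tends strongly to $e^{ir\bm k\cdot\hat n}$, so they tend strongly to $j_l(kr)Y_{lm}(\hat n)$. When $\beta>0$, both $s/k$ and $\phi/k$ are analytic in $k^2$ near zero. Each polynomial $f$ on $\mathbb R^3$ then determines an element $Q(f)$ of $\hat{\mathcal A}$, and differentiating (\ref{plane}) gives
\eq
Q(f)=f(-i\nabla_{\bm k})\hat E_{\bm k}\big|_{\bm k=0}~,\qquad Q(x_i)=\hat X_i~,\qquad \hat\Delta Q(f)=Q(\nabla^2f)~.
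\qe
In this ordering there are no noncommutative corrections.

Since $\hat\Delta$ commutes with left multiplication by functions of $\hat n$, the general superposition of plane waves is
\eq
W(F)=\int_{k\le2/h}\frac{\rd^3k}{(2\pi)^3}\Big(e^\sigma\cosh\frac\chi2\Big)^{1/2}F(\bm k,\hat n)\,\hat E_{\bm k}~.
\qe
We have included a convenient weight, which equals $1$ for $\lambda=0$. Let us find the norm of $W(F)$. The map (\ref{flow}) has Jacobian $e^{-2\sigma}$, so by (\ref{rdep}) we have $(\hat E_{\bm k}\psi)(n)=e^{irp}e^{-\sigma}\psi(n')$, up to a phase independent of $r$.

Fix $n$ and consider the map $\bm k\mapsto(p,n')$. By (\ref{chord}) and (\ref{omegap}) it satisfies $\omega(p)^2+|n-n'|^2/h^2=k^2$. At fixed $k$, $\omega(p)$ increases from $-k$ to $k$ as $\zeta$ goes from $-1$ to $1$. Rotating $\bm k$ about $n$ rotates $n'$ by the same angle. Up to null sets, the ball $k\le2/h$ is thus mapped bijectively onto the region $\omega(p)^2+|n-n'|^2/h^2\le4/h^2$. At fixed $p$ we have $\rd\Omega'=h^2k\,\rd k\,\rd\vartheta$, with $\vartheta$ the azimuth about $n$, and $\partial p/\partial\zeta=e^{-\sigma}k\cosh(\chi/2)$. Hence
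\eq
\rd p\,\rd\Omega'=h^2e^{-\sigma}\cosh\frac\chi2\;\rd^3k~.
\qe
With the phase absorbed in $F$, the kernel of $W(F)$ with respect to $\rd\Omega'$ is $(2\pi)^{-3}h^{-2}\int\rd p\,e^{irp}\,[e^\sigma/\cosh(\chi/2)]^{1/2}F$. Plancherel's theorem and (\ref{inner}) now give
\eq
(W(F),W(F))=\int_{k\le2/h}\frac{\rd^3k}{(2\pi)^3}\int\frac{\rd\Omega}{4\pi}\,|F(\bm k,n)|^2~,\qquad \hat\Delta W(F)=W(-k^2F)~.
\qe
On Fourier transformed kernels, $-\hat\Delta$ is multiplication by $\omega(p)^2+|n-n'|^2/h^2$.\footnote{A squared chord length also appears, there approximately, for the bilocal string states on fuzzy spaces \cite{Steinacker}.} So $W$ is unitary onto the whole spectral subspace $-\hat\Delta\le4/h^2$.

Below this threshold, $\hat\Delta$ is therefore exactly the flat Laplacian of $\mathbb R^3$, acting on functions on $\mathbb R^3\times S^2$. The internal sphere is not seen in a limit at fixed $j$, where $\hat X_i\to r\hat n_i$. Similar spheres carry the higher spin modes of covariant quantum spaces in four dimensions \cite{SS}.

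\section{The fuzzy ball}
\label{ball}
Let $R\ge h$ and let $\hat P(r)$ project onto the states with $\hat X^2\le R^2$. By (\ref{radius}), these are the states with
\eq
x^2+\Big(j+\frac12\Big)^2\le N^2~,\qquad x=\frac1h\Big(r+\frac{\beta\mu}2\Big)~,\qquad N^2=\frac{R^2-\lambda^2}{h^2}+\mu^2+\frac14~.
\label{cut}
\qe
Note that $|N-R/h|\le|\mu|+1$. We restrict $x$ to the integers and replace $\int\rd r$ in (\ref{inner}) by $h\sum_r$. The fields with $\hat M=\hat P\hat M\hat P$ then form a finite direct sum of matrix algebras, $\hat{\mathcal A}_R$, on which rotations act. Replacing the radial term of (\ref{laplacian}) by a second difference of real step $h$, we define
\eq
\hat\Delta_R\hat M(r)=\frac1{h^2}\hat P(r)\Big(\hat M(r+h)+\hat M(r-h)-2\hat M(r)-[\hat n_i,[\hat n_i,\hat M(r)]]\Big)\hat P(r)~.
\qe
This operator is rotationally invariant, Hermitian and negative definite.

Let $k_1^2\le k_2^2\le\ldots$ be the eigenvalues of $-\hat\Delta_R$ on tensors with given $l$ and $m$, and put $1/k_q=0$ once they are exhausted. Let $\pi=z_1\le z_2\le\ldots$ list the positive zeros of all the spherical Bessel functions $j_L$, each zero of $j_L$ being repeated $2\min(l,L)+1$ times. We shall show that
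\eq
\left|\frac1{k_q}-\frac R{z_q}\right|\le9\sqrt{1+|\mu|}\;(l+|\mu|+1)\,h\qquad\text{for all }q\ge1~.
\label{main}
\qe
The right hand side depends neither on the mode number nor on the radius.

\subsection*{A lattice problem}
For a norm and a positive quadratic form $\mathcal E$, let $\kappa_q$ be the supremum, over subspaces of dimension $q$, of the minimum of $\|v\|/\sqrt{\mathcal E(v)}$, with $\kappa_q=0$ if there is no such subspace. By the min-max principle, $\kappa_q^{-2}$ is the $q$th eigenvalue. Suppose that a linear map $v\mapsto v'$ into a second such problem satisfies
\eq
\mathcal E'(v')\le\mathcal E(v)~,\qquad\|v'\|\ge\|v\|-\delta\sqrt{\mathcal E(v)}~.
\label{compare}
\qe
Then $\kappa'_q\ge\kappa_q-\delta$. Indeed, if $\kappa_q>\delta$, the map is injective on an optimal subspace and its image is a trial space. We will compare with the continuum by interpolation in one direction and by averaging in the other, a method due to P\'olya \cite{Polya} and Weinberger \cite{Weinberger}.

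The right hand projector in $\hat P\hat M\hat P$ mixes the helicities, so we first drop it. Let $\mathcal V_N$ be the space of tensors with the given $l,m$ and $\hat M=\hat P\hat M$. In (\ref{helicity}) this just restricts $f^\nu_j$ to the region (\ref{cut}). A rank $l$ tensor only connects values of $j$ that differ by at most $l$, so the triangle inequality gives
\eq
\mathcal V_{N-l}\subset(\hat{\mathcal A}_R)_{lm}\subset\mathcal V_N~.
\label{sandwich}
\qe
On all three spaces we use the squared norm $\sum_r\Tr\hat M^\dagger\hat M$ and the form $\sum_r\Tr\big(|\hat M(r+h)-\hat M(r)|^2+\sum_i|[\hat n_i,\hat M]|^2\big)$. For the middle space, $\kappa_q=1/(hk_q)$.

By (\ref{reduced}), the problem on $\mathcal V_N$ is a direct sum over $\nu$. Put $a=\max(|\mu|,|\mu+\nu|)$, $i=j-a=0,1,\ldots$ and $\eta=2|\nu|+1$. With the weights (\ref{weights}) and $f^\nu_j=\sqrt{w_j}\,v_{x,j}$, each summand becomes
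\eq
\|v\|^2=\sum_{x,j}w_j|v_{x,j}|^2~,\qquad
\mathcal E(v)=\sum_{x,j}\Big(w_j|v_{x+1,j}-v_{x,j}|^2+c_j|v_{x,j+1}-v_{x,j}|^2\Big)~.
\label{lattice}
\qe
As shown in the appendix, $w_j$ is increasing in $j$ and
\eq
(i+\tfrac12)^\eta\le w_j\le(i+2a+\tfrac12)^\eta~,\qquad
(i+1)^\eta\le c_j\le(i+4a+1)^\eta~,\qquad w_j\le(1+|\mu|)c_j~.
\label{bounds}
\qe

In the continuum, take cylindrical coordinates $(x,y,\vartheta)$, with $y>0$ the distance from the axis. For $\psi=(2\pi)^{-1/2}y^{|\nu|}e^{i\nu\vartheta}u(x,y)$, with $u$ Lipschitz and of bounded support, an integration by parts gives
\eq
\int|\psi|^2=\int|u|^2y^\eta\,\rd x\,\rd y\equiv\|u\|^2~,\qquad
\int|\nabla\psi|^2=\int(|\partial_xu|^2+|\partial_yu|^2)\,y^\eta\,\rd x\,\rd y\equiv\mathcal E_0(u)~.
\label{cont}
\qe
The Dirichlet modes of a ball with azimuthal number $\nu$ have $L\ge|\nu|$. For a ball of radius $N$, the sum of the sectors $|\nu|\le l$ therefore has $\kappa_q=N/z_q$. By Minkowski's inequality, it is enough to verify (\ref{compare}) in each sector.

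\subsection*{Comparison with the continuum}
Given $v$, place the value $v_{x,j}$ at the point $(x,i-\frac12)$ and let $u$ be the bilinear interpolant, restricted to $y>0$. It vanishes outside the radius $N+1$. The nodal function of this point, and the cell $[x,x+1)\times[i-\frac12,i+\frac12)$, both lie in $y\le i+\frac12$, where $y^\eta\le\min(w_j,c_j)$. The derivatives of $u$ are convex combinations of the differences in (\ref{lattice}), so $\mathcal E_0(u)\le\mathcal E(v)$.

Let $\bar v$ be the step function equal to $v_{x,j}$ on this cell. There, $u-\bar v$ is a fraction of one $x$ difference plus a fraction of a convex combination of two $j$ differences, so
\eq
\|u-\bar v\|\le\sqrt{2\mathcal E(v)}~,\qquad \|\bar v\|\le\|v\|~.
\label{step}
\qe
To bound $\|\bar v\|$ from below we use the shift $(Tv)_{x,j}=v_{x,j+1}$. It is a contraction because $w_j$ increases, and $\|Tv-v\|^2\le(1+|\mu|)\mathcal E(v)$. For $i\ge2a+1$, the bounds (\ref{bounds}) give $w_{j-2a-1}\le(i-\frac12)^\eta$, whence
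\eq
\|\bar v\|\ge\|T^{2a+1}v\|\ge\|v\|-(2a+1)\|Tv-v\|~.
\label{shift}
\qe
The map $v\mapsto u$ thus satisfies (\ref{compare}) with $\delta_1=\sqrt2+(2a+1)\sqrt{1+|\mu|}$.

Conversely, let $u$ come from a finite combination of Dirichlet modes of the ball of radius $N-l-1$, extended by zero. Define $v_{x,j}$ as the unweighted average of $u$ over the square $[x,x+1]\times[i+4a+1,i+4a+2]$. This square lies above $y=j+\frac12$, so $v$ belongs to $\mathcal V_{N-l}$. On and above it we have $y^\eta\ge\max(w_j,c_j)$. Each difference of $v$ is an average of the corresponding derivative of $u$ over translates of the square, and the Cauchy--Schwarz inequality gives $\mathcal E(v)\le\mathcal E_0(u)$.

At any point $\xi$ of the half plane, $\bar v(\xi)$ is the average of $u(\xi+\tau)$ over a unit square of translations $\tau$. That square lies in the rectangle $[-1,1]\times[4a+\frac12,4a+\frac52]$, which has area $4$ and on which $|\tau|\le4a+3$. These translations increase the weight $y^\eta$, so $\|u(\cdot+\tau)-u\|^2\le|\tau|^2\mathcal E_0(u)$. Integrating over the rectangle gives $\|u-\bar v\|\le(8a+6)\sqrt{\mathcal E_0(u)}$. As $\|v\|\ge\|\bar v\|$, the map $u\mapsto v$ satisfies (\ref{compare}) with $\delta_2=8a+6$.

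We now replace $a$ in $\delta_1$ and $\delta_2$ by its largest value, $l+|\mu|$, and use (\ref{sandwich}) to find
\eq
\frac{N-l-1}{z_q}-\delta_2\le\frac1{hk_q}\le\frac{N+1}{z_q}+\delta_1~,
\qe
the lower bound being trivial if $N\le l+1$. Since $z_q\ge\pi$ and $|N-R/h|\le|\mu|+1$, the left hand side of (\ref{main}) is at most $h[(l+|\mu|+2)/\pi+\max(\delta_1,\delta_2)]$. This proves (\ref{main}).

The linear growth in $l$ cannot be improved. For $l$ just above $2N$ the sector is empty and the error at $q=1$ is $R/\pi$, which is asymptotic to $lh/2\pi$ for large $R/h$. Note also that the lattice in $r$ serves only to make the algebra finite. If $x$ is left continuous and is neither interpolated nor averaged over, the same proof gives (\ref{main}) for the quadratic form of the original Laplacian (\ref{MGlap}), restricted to $\hat M=\hat P\hat M\hat P$.

\subsection*{The internal sphere}
The multiplicity $2\min(l,L)+1$ counts the harmonics of the internal sphere that combine with orbital angular momentum $L$ to give rank $l$. Medina and O'Connor \cite{MO} suppressed the analogous modes of the fuzzy four-sphere by giving them a large mass. We do the same for the space of \cite{MG}, taking $\lambda=0$ from now on. For $\hat M\in\hat{\mathcal A}_R$ and $\Lambda>0$, define
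\begin{align}
\mathcal S_i\hat M&=\epsilon_{ijk}\Big([\hat J_j,\hat M]-\frac rh\hat n_j\hat M\Big)\hat n_k-i\hat J_i\,\partial_h\hat M~,\qquad \partial_h\hat M=\hat M(r+h)-\hat M(r)~,\\
\mathcal E_\Lambda(\hat M)&=-(\hat M,\hat\Delta_R\hat M)+\Lambda(\mathcal S_i\hat M,\mathcal S_i\hat M)~.\label{penalty}
\end{align}
This form is rotationally invariant. We shall show that, as $h\to0$ with $R$, $\mu$ and $\Lambda$ fixed, its ordered eigenvalues on the whole of $\hat{\mathcal A}_R$ converge to the numbers
\eq
\frac{z^2}{R^2}+\Lambda S(S+1)~,\qquad j_L(z)=0~,\quad z>0~,\quad L,S=0,1,\ldots~,
\label{final}
\qe
each counted $(2L+1)(2S+1)$ times. Below $2\Lambda$ this is the Dirichlet spectrum of the ball, with its usual multiplicities.

Apply (\ref{Phi}) and take vector components along the moving axes $g\bm e_i$. Left multiplication by $\hat n_i$ or $\hat J_i$ becomes the action of the same operator on $\Phi$. Right multiplication by $\hat n$ becomes the constant vector $\bm e_3$. The commutator with $\hat J_i$ becomes $\mathcal J_i\Phi=i\partial_t\Phi(ge^{it\sigma_i/2})|_{t=0}$. Thus, with $\mathcal S_\pm=\mathcal S_1\pm i\mathcal S_2$ and similarly for other vectors,
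\eq
\mathcal S_\pm=\mp i\Big(\mathcal J_\pm-\frac rh\hat n_\pm\pm\hat J_\pm\partial_h\Big)~,\qquad\mathcal S_3=-i\hat J_3\partial_h~.
\label{body}
\qe
On rank $l$ tensors, $\mathcal J_1^2+\mathcal J_2^2=l(l+1)-\nu^2\ge l$. The remaining terms of $\mathcal S_\pm\hat M$ have squared norm at most a constant times $-(\hat M,\hat\Delta_R\hat M)$, because $r$ and $hj$ are bounded and $\hat n_1^2+\hat n_2^2\le2-2\hat n_3$. So $l\,(\hat M,\hat M)\le\mathrm{const}\cdot\mathcal E_\Lambda(\hat M)$, uniformly in $h$. The eigenvalues below any given level therefore come from a bounded range of $l$, and it suffices to treat one sector $(l,m)$.

We return to physical units, with cylindrical coordinates $(y_3,y,\vartheta)$ for a point $\bm y\in\mathbb R^3$. By a test function we mean a function of the form (\ref{helicity}), with the sum over $j$ replaced by $\psi_\nu(y_3,y)e^{i\nu\vartheta}$, where $\psi_\nu$ is smooth and compactly supported in the open ball with its axis removed. We sample it as
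\eq
f^\nu_j=\sqrt{2j+1}\;\psi_\nu\big(hx,h(j+\tfrac12)\big)~,
\label{sample}
\qe
which lies in $\hat{\mathcal A}_R$ for small $h$. By (\ref{lattice}), (\ref{cont}) and (\ref{asympt}), the quantities $(\hat M,\hat M)$ and $-(\hat M,\hat\Delta_R\hat M)$ converge, as Riemann sums, to $\int|\psi|^2$ and $\int|\nabla\psi|^2$.

On these samples, $h\hat J_\pm$, $\partial_h/h$ and $\hat n_\pm/h$ act as $y_\pm=ye^{\pm i\vartheta}$, $\partial_3$ and $\pm\partial_\pm$, up to errors $O(h)$; see (\ref{nlimit}). Hence $\mathcal S_3\to0$ and
\eq
\mathcal S_\pm\to\mp i(\mathcal J_\pm-L_\pm)~,\qquad L_\pm=\pm(y_3\partial_\pm-y_\pm\partial_3)~,
\label{Slimit}
\qe
and the adjoints converge in the same way. Here $L_i$ is the ordinary orbital angular momentum. Writing $\psi(g,\bm y)=F(g\bm y,g\bm e_3)$, we see that $\mathcal J_i-L_i$ rotates only the second argument of $F$ and vanishes for $i=3$. The limiting form is thus that of $-\nabla^2-\Lambda\nabla^2_{S^2}$ on the product of the ball and the sphere, whose Dirichlet eigenvalues are (\ref{final}). A line has zero capacity in $\mathbb R^3$, so the test functions are dense in the form domain of the sector. By min-max, the upper limit of the $q$th eigenvalue is at most its continuum value.

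For the reverse inequality, take fields $\hat M_h$ with bounded norm and bounded $\mathcal E_\Lambda$. Let $\psi_h$ be their interpolants from the previous subsection, rescaled to the units and normalization of (\ref{sample}). They are supported within the radius $R+O(h)$ and obey $\int|\nabla\psi_h|^2\le-(\hat M_h,\hat\Delta_R\hat M_h)$. By (\ref{step}) and (\ref{shift}), the norms of $\psi_h$ and $\hat M_h$ differ by $O(h)$. Rellich's theorem gives a subsequence that converges in $L^2$, and weakly in $H^1$, to some $\psi$ obeying the Dirichlet condition.

Away from the axis the lattice and continuum weights have ratio tending to $1$. By (\ref{step}), the inner product of $\hat M_h$ with the sample of any test function then converges to the inner product of $\psi$ with that function. Moving $\mathcal S_\pm$ onto the sample and using the adjoint of (\ref{Slimit}), we conclude that $\|(\mathcal J_\pm-L_\pm)\psi\|\le\liminf\|\mathcal S_\pm\hat M_h\|$. So the limiting form at $\psi$ is at most $\liminf\mathcal E_\Lambda(\hat M_h)$.

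Apply this to the first $q$ orthonormal eigenvectors and their linear combinations, along a sequence on which the $q$th eigenvalue tends to its lower limit. The limits are orthonormal, since norms converge. On their span the Rayleigh quotient is at most that lower limit, and min-max completes the proof of (\ref{final}).

\section{Outlook}
We have not treated the compact case $\alpha+\beta^2/4>0$. There $\lambda$ is imaginary and the shifts in (\ref{laplacian}) are real, but $\hat n_i$ does not preserve the finite dimensional representations of $so(4)$, so a different construction is needed. We also have no rate of convergence for the form (\ref{penalty}).

The algebra $\hat{\mathcal A}_R$ has dimension of order $(R/h)^5$, compared with the third power for the fuzzy onion, because it contains the internal sphere. Adding a trace potential to (\ref{penalty}) gives a finite, rotationally invariant scalar field theory. Whether the heavy internal modes also decouple from its loops remains to be studied.

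\appendix*
\section{Formulae}
The matrix elements of $\hat n_i$ are those of the $e(3)$ coordinates of \cite{MG} at $r=1$:
\begin{align}
\hat n_3\ket{j,m}&=C_j\sqrt{j^2-m^2}\,\ket{j-1,m}+A_jm\ket{j,m}+C_{j+1}\sqrt{(j+1)^2-m^2}\,\ket{j+1,m}~,\label{n3}\\
\hat n_\pm\ket{j,m}&=\pm C_j\sqrt{(j\mp m)(j\mp m-1)}\,\ket{j-1,m\pm1}+A_j\hat J_\pm\ket{j,m}\nonumber\\
&\quad\mp C_{j+1}\sqrt{(j\pm m+1)(j\pm m+2)}\,\ket{j+1,m\pm1}~,\label{npm}\\
A_j&=\frac{\mu}{j(j+1)}~,\qquad C_j=\sqrt{\frac{j^2-\mu^2}{j^2(4j^2-1)}}~,
\end{align}
with $A_0=C_{|\mu|}=0$. The first relation in (\ref{Krel}) follows from $[[\hat J^2,\hat n_i],\hat n_j]=2[\hat J_k,\hat n_i][\hat J_k,\hat n_j]$. The operator $\hat K_i$ has the same form as $\hat n_i$, with no diagonal term and with $C_j$ replaced by $-ijC_j$ in the lowering terms and by its conjugate in the raising terms. On $\ket{j,m}$ this gives
\begin{align}
[\hat K_-,\hat K_+]&=2\big[(2j+3)(j+1)^2C_{j+1}^2-(2j-1)j^2C_j^2\big]m=2m~,\\
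\hat K^2&=(2j+3)(j+1)^3C_{j+1}^2+(2j-1)j^3C_j^2=j(j+1)-\mu^2+1~,
\end{align}
and the other commutators follow by rotation.

For $m=\mu+\nu$, let $a=\max(|m|,|\mu|)$ and define $b$ by $|b|=\min(|m|,|\mu|)$ and $ab=m\mu$. Then $a-b=|\nu|$, and (\ref{n3}) is unchanged when $(m,\mu)$ is replaced by $(a,b)$ in its coefficients. The weights of section \ref{ball} are
\eq
w_j=\Big(j+\frac12\Big)\Pi_j~,\qquad c_j=\frac{(j+1+a)(j+1-b)}{j+1}\,\Pi_j~,\qquad
\Pi_j=\prod_{t=b+1}^{a}(j+t)(j+1-t)~.
\label{weights}
\qe
The product telescopes to give
\eq
\frac{\Pi_{j+1}}{\Pi_j}=\frac{(j+1+a)(j+1-b)}{(j+1-a)(j+1+b)}~,\qquad c_{j-1}=\frac{(j-a)(j+b)}{j}\,\Pi_j~,
\qe
where we set $c_{a-1}=0$. It follows that
\eq
\frac{c_j+c_{j-1}}{w_j}=2-2mA_j~,\qquad\frac{c_j}{\sqrt{w_jw_{j+1}}}=2C_{j+1}\sqrt{(j+1)^2-m^2}~,
\qe
so the quadratic form of $2-2\hat n_3$ is the second term of $\mathcal E$ in (\ref{lattice}).

Each of the $2|\nu|$ factors of $\Pi_j$ increases with $j$ and lies between $i+1$ and $i+2a$, where $i=j-a$. The prefactor of $c_j$ lies between $j+1-b\ge i+1$ and $(j+1+a)^2/(j+1)\le i+4a+1$. Moreover $c_j/w_j\ge(j+1-|b|)/(j+1)\ge1/(1+|\mu|)$. This proves (\ref{bounds}).

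Finally, let $j\to\infty$ at fixed $\mu$ and $\nu$. Since $(j+t)(j+1-t)=(j+\frac12)^2-(t-\frac12)^2$,
\eq
w_j=(j+\tfrac12)^\eta\big(1+O(j^{-2})\big)~,\qquad c_j=w_j\big(1+O(j^{-1})\big)~,\qquad C_j=\frac1{2j}\big(1+O(j^{-2})\big)~.
\label{asympt}
\qe
For a sample (\ref{sample}), with $y=h(j+\frac12)$ bounded away from zero, equation (\ref{npm}) then gives
\begin{align}
\frac{(\hat n_\pm f)_j}{\sqrt{2j+1}}&=\pm\frac12\Big(1\mp\frac{hm}y\Big)\psi_\nu(y+h)\mp\frac12\Big(1\pm\frac{hm}y\Big)\psi_\nu(y-h)+\frac{h\mu}y\psi_\nu(y)+O(h^2)\nonumber\\
&=\pm h\Big(\partial_y\mp\frac\nu y\Big)\psi_\nu+O(h^2)~,
\label{nlimit}
\end{align}
which is the action of $\pm h\partial_\pm=\pm h(\partial_1\pm i\partial_2)$ on $\psi_\nu e^{i\nu\vartheta}$.

\end{document}
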